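# Provably learning band gaps from the electron density

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Hohenberg-Kohn theorem makes the band gap of a solid a functional of its exact density. It does not say whether this functional can be learned from finitely many descriptors of an approximate density. In this work we prove that it can. For three-dimensional crystals with local pseudopotentials, we show that finitely many structure factors determine the potential in a Lipschitz-stable way, with a constant independent of the size of the crystal. The density may be that of interacting electrons, or may come from an inexpensive semilocal calculation. We then give a network whose predictions of many-body gaps carry guaranteed error bars and a distribution-free learning curve. For bare nuclei, we prove a Lipschitz Hohenberg-Kohn theorem with an optimal density norm, previously known for interacting electrons only locally and in one dimension. The results are analytical, and no benchmark errors are reported.

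## Introduction

According to the Hohenberg-Kohn (HK) theorem of density functional theory (DFT), the ground-state density of a many-electron system fixes its external potential, and hence its spectrum [1]. This is the usual justification for learning observables from the density. It leaves three questions open. The theorem gives no continuity, and in natural norms the density-to-potential map is in fact discontinuous [2]. It concerns the exact density, whereas learning schemes use the local density approximation (LDA) or the Perdew-Burke-Ernzerhof (PBE) functional [3]. Finally, it uses the whole density, whereas a network receives finitely many numbers.

These questions matter for band gaps, which semilocal functionals underestimate and which are expensive to compute by other means. Lentz and Kolpak learned hybrid-functional gaps from PBE densities [4]. Robledo Moreno, Flick and Georges learned the experimental gaps of 472 solids from PBE densities, with errors comparable to those of the HSE06 functional [5]. Recent models learn corrections to DFT gaps from materials descriptors [6]. The accuracy of these schemes is established empirically. Rigorous learning guarantees exist for ground-state properties of gapped lattice models, with Hamiltonian parameters as inputs [7]. Within DFT, inversion from finitely many density moments was studied in Ref. [8]. The closest stability results are those of Carvalho Corso and Laestadius for interacting fermions in one dimension [9], and of Su and Liu for noninteracting electrons with a Fermi gap in any dimension [10]. Both hold in a neighborhood of a reference system.

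In this article, we answer the three questions for interacting electrons in three dimensions, and so replace the empirical learnability found in Ref. [5] by a proven error bound. Table I compares our stability theorems with the earlier ones. The idea is that a change of potential exerts a force on the electrons. Displacing them along this force gains energy at first order and costs energy only at second order, which makes the HK inequality quantitative. Displaced trial states are familiar from sum-rule bounds on response functions [11] and from quantum continuum mechanics [12]. Coulomb energies under transport are estimated in Ref. [13], and strong convexity is used for learning lattice Hamiltonians in Ref. [14]. To our knowledge, the resulting theorems are new.

| Result | Electrons | Validity | Uniform in crystal size |
|---|---|---|---|
| Ref. [9] | interacting, 1D | local | not addressed |
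| Ref. [10] | noninteracting and gapped, any dimension | local | not addressed |
| Theorem 1 | interacting or self-consistent, 3D, finite cutoff | any bounded set of potentials | yes |
| Theorem 3 | interacting or band electrons, 3D, positive density | any bounded set in $L^2$ | for band electrons |

*Table I. Lipschitz stability of the density-to-potential map. Theorems 1 and 3 assume no spectral gap.*

## Materials and density descriptors

We use atomic units. A material is a pair $(A,v)$ with a fixed number $N_0$ of electrons per cell. The columns of $A$ are the lattice vectors. After a rotation, $A$ is symmetric and positive, and we take its eigenvalues in a fixed compact interval of $(0,\infty)$. In fractional coordinates $y\in\mathbb R^3/\mathbb Z^3$, the real local pseudopotential is

$$v(y)=\sum_{m\in\mathcal K}v_m e^{2\pi i m\cdot y},\qquad \|v\|^2=\sum_m|v_m|^2\le M^2. \tag{1}$$

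Here $\mathcal K=-\mathcal K$ is a set of $K$ nonzero Miller indices, fixed by a plane-wave cutoff. Atomic positions and species enter through the $v_m$.

A periodic $L\times L\times L$ supercell holds $N=N_0L^3$ electrons, with Hamiltonian $H=T+W+\sum_i v(y_i)$. The operator $T$ is the kinetic energy, and $W$ is the periodic Coulomb repulsion in a neutralizing background. In terms of the eigenvalues $E_j(N)$, the exact gaps are

$$\Delta_{\rm neu}=E_1(N)-E_0(N),\qquad \Delta_q=\frac{E_0(N+q)+E_0(N-q)-2E_0(N)}{q}, \tag{2}$$

with $1\le q\le N$. The first is the neutral gap, and $\Delta_1$ is the fundamental gap. Taking $q$ proportional to $N$ gives the finite-doping gap on which the $\Delta$-sol method is based [15].

We call a gap $\kappa$-*regular* if it is independent of the choice of origin and

$$|\Delta(A,v)-\Delta(A',v')|\le\kappa\,\big(\|v-v'\|+|A-A'|\big). \tag{3}$$

Physically, $\kappa$ bounds the deformation potentials. Appendix A proves that $\Delta_{\rm neu}$ is $CN$-regular and $\Delta_q$ is $CN/q$-regular.

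The input density is obtained by minimizing an energy per cell,

$$\mathcal E(\Gamma)=U_A(\Gamma)+\int v\,n_\Gamma .$$

Here $n_\Gamma$ is the density of the state $\Gamma$ in fractional coordinates, averaged over the cells, so that $\int n_\Gamma=N_0$. We allow two theories.

* **Exact.** $\Gamma$ is an $N$-electron mixed state, and $U_A=L^{-3}\,\mathrm{tr}\,\Gamma(T+W)$.
* **Kohn-Sham (KS).** $\Gamma$ is a cell-periodic one-body density matrix with a positive $C^1$ density. The supercell then plays the role of an $L^3$ mesh of Bloch vectors. $U_A$ is the sum of the kinetic energy, the Hartree energy and $\int e(\rho,\nabla\rho)$, where $\rho$ is the Cartesian density and $e$ is $C^2$ for $\rho>0$. This includes PBE and smooth parametrizations of the LDA. The computed densities are assumed to obey $n\ge1/B$ and $\|n\|_{C^1}\le B$, which can be checked on the data.

Calculations need not be converged. We only require an *$\epsilon$-ground state*, whose energy per cell is within $\epsilon\le1$ of the infimum. The same theory and the same $L$ are used for all input densities. The gaps may refer to a different supercell.

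The descriptors are the $K$ structure factors

$$d_m=\int n(y)\,e^{-2\pi i m\cdot y}\,dy,\qquad m\in\mathcal K, \tag{4}$$

and the input of the network is $X=(A,d)$. Unlike the atom-centered power spectra of Ref. [5], these descriptors retain phases.

Until the discussion of bare nuclei, $C$ denotes constants that depend only on $N_0$, $M$, $\mathcal K$, the range of $A$ and, in the KS theory, $e$ and $B$. They never depend on $L$.

## Neural network architecture

The first layer compares the input with each of $S$ training examples $X_j$, using the distance

$$D(X,X')=\min_\tau\Big(\sum_m|d_m-e^{2\pi i m\cdot\tau}d'_m|^2\Big)^{1/2}+|A-A'|^{1/2}. \tag{5}$$

The minimum runs over shifts of the origin. With training gaps $g_j$, two pooling layers compute

$$\Delta_+(X)=\min_j\,[g_j+\lambda D(X,X_j)],\qquad \Delta_-(X)=\max_j\,[g_j-\lambda D(X,X_j)]. \tag{6}$$

The output is $\Delta_{\rm pred}=(\Delta_++\Delta_-)/2$. It is invariant under rotations, translations and permutations of the atoms, and its only adjustable parameter is $\lambda$. This is the classical Lipschitz interpolant [16,17]. It is useful here because the gap turns out to be Lipschitz in $D$.

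## Model capacity

We first show that the descriptors lose no information about the gap, and that this remains true in the presence of errors.

**Theorem 1.** *Let $d$ and $d'$ be the descriptors of $\epsilon$-ground states of any two materials $(A,v)$ and $(A',v')$, in either theory. Then*

$$\|v-v'\|\le C\Big(|d-d'|+\sqrt{|A-A'|+\epsilon}\Big). \tag{7}$$

*Consequently, every $\kappa$-regular gap satisfies*

$$|\Delta(A,v)-\Delta(A',v')|\le\lambda_0\big(D(X,X')+\sqrt\epsilon\big),\qquad\lambda_0=C\kappa. \tag{8}$$

The proof uses the following lemma, established in Appendix A. For a smooth periodic vector field $u$, let $\Gamma_t$ be the state obtained from $\Gamma$ by moving every electron from $y$ to $y+tu(y)$. Its density satisfies $\int f\,n_t=\int f(y+tu)\,n$ for periodic $f$.

**Lemma.** *There is $t_0>0$, independent of $L$, with the following property. Let $\Gamma$ be an $\epsilon$-ground state of $(A,v)$ with density $n$, and let $\|u\|_{C^2}\le1$ and $|t|\le t_0$. Then:*

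*(i) $\mathcal E(\Gamma_t)+\mathcal E(\Gamma_{-t})-2\mathcal E(\Gamma)\le Ct^2$;*

*(ii) $|U_{A'}(\Gamma_t)-U_A(\Gamma_t)|\le C|A-A'|$ for every allowed $A'$;*

*(iii) $\int n|\nabla w|^2\ge\|w\|^2/C$ for every real $w$ with Fourier support in $\mathcal K$.*

*Proof of Theorem 1.* Let $\Gamma,\Gamma'$ be the two states and $\mathcal E,\mathcal E'$ the two energy functionals. Put $w=v'-v$ and $\eta=|A-A'|$. We may assume $w\ne0$.

Since $\mathcal E(\Gamma_{-t})\ge\mathcal E(\Gamma)-\epsilon$, part (i) gives

$$\mathcal E(\Gamma_t)\le\mathcal E(\Gamma)+\epsilon+Ct^2\le\mathcal E(\Gamma')+2\epsilon+Ct^2. \tag{9}$$

For the second material, $\mathcal E'(\Gamma')\le\mathcal E'(\Gamma_t)+\epsilon$. Applying part (ii) to $\Gamma'$ and to $\Gamma_t$ turns this into

$$\mathcal E(\Gamma')+\int wn'\le\mathcal E(\Gamma_t)+\int wn_t+\epsilon+C\eta. \tag{10}$$

By Taylor's theorem, $\int wn_t\le\int wn+tF+Ct^2$, where $F=\int n\,u\cdot\nabla w$. Adding Eqs. (9) and (10), we obtain

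$$-tF\le\int w(n-n')+3\epsilon+C\eta+C't^2\qquad(|t|\le t_0).$$

As $|F|\le C$, we can enlarge $C'$ so that $t=-F/2C'$ is allowed. This choice gives

$$F^2\le C\Big(\int w(n-n')+\epsilon+\eta\Big). \tag{11}$$

For $\epsilon=\eta=0$, the usual HK argument shows only that the right-hand side is nonnegative.

Now take $u=\nabla w/\|\nabla w\|_{C^2}$. The cutoff gives $\|\nabla w\|_{C^2}\le C\|w\|$, so part (iii) implies $F\ge\|w\|/C$. The function $w$ couples only to the descriptors, so $\int w(n-n')\le\|w\|\,|d-d'|$. Hence

$$\|w\|^2\le C\big(\|w\|\,|d-d'|+\epsilon+\eta\big),$$

which gives Eq. (7). To obtain Eq. (8), shift the origin of the second material by the optimal $\tau$, and use Eq. (3) together with $\eta\le C\sqrt\eta$. ∎

The theorem does not require the KS density to be close to the exact one. Converged LDA, PBE and exact descriptors each determine the exact many-body gap, with no residual error. Within this model, an advantage of PBE over LDA inputs, as observed in Ref. [5], cannot be attributed to information missing from the LDA density.

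## Learning performance

Measured gaps include experimental errors and effects absent from $H$. We allow for both by assuming only that each label $g_j$ lies within $\nu$ of the target gap.

**Theorem 2.** *Let the target $\Delta$ be $\kappa$-regular, let $\lambda\ge\lambda_0$, and put $\nu'=\nu+\lambda\sqrt\epsilon$. For every training set and every material with input $X$,*

$$\Delta_--\nu'\le\Delta\le\Delta_++\nu',\qquad |\Delta_{\rm pred}-\Delta|\le\nu'+\lambda\min_jD(X,X_j). \tag{12}$$

*Suppose further that training and test materials are drawn independently from one distribution. Suppose that, for some $p>1$, its inputs can be covered by at most $br^{-p}$ sets of $D$-diameter at most $r$, for every $r$ below their diameter. Then the mean absolute error obeys*

$$\mathbb E\,|\Delta_{\rm pred}-\Delta|\le\nu'+\frac{p\,\lambda}{p-1}\Big(\frac bS\Big)^{1/p}. \tag{13}$$

*The covering condition always holds with $p=K+12$ and $b=C$.*

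*Proof.* By Eq. (8), $|g_j-\Delta|\le\nu'+\lambda D(X,X_j)$ for every $j$. This gives the first statement in Eq. (12).

Let $r_*$ be the distance to the nearest example. Using that example in Eq. (6) gives $\Delta_+\le\Delta+\nu'+2\lambda r_*$. Since also $\Delta_-\le\Delta+\nu'$, we get $\Delta_{\rm pred}\le\Delta+\nu'+\lambda r_*$. The lower bound is symmetric.

Next, make the covering sets disjoint and let $\pi_i$ be their probabilities. The event $r_*>r$ requires that the set containing $X$ holds no training example. Its probability is therefore at most

$$\sum_i\pi_i(1-\pi_i)^S\le br^{-p}/S .$$

Integrating $\min(1,br^{-p}/S)$ over $r>0$ gives Eq. (13).

Finally, $d$ has $K$ bounded real components. The six bounded components of $A$ enter $D$ through a square root and so contribute $12$ to the exponent. ∎

The authors of Ref. [5] conjectured that the size of the training set was their main source of error. For the present scheme, Eq. (13) shows that it is the only source besides label errors and incomplete convergence. The exponent is set by the dimension of the data, so the guaranteed rate is slow for very diverse data sets. Equation (12) still gives an error bar for each individual material. If $\lambda_0$ is unknown, returning the label of the nearest example satisfies the same error bounds with $\lambda=\lambda_0$.

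## Extrapolation: infinite crystals and bare nuclei

We first let the supercell defining the gap grow. At doping $0<\delta\le1$, the gap $\limsup_{L\to\infty}\Delta_{\lceil\delta N\rceil}$ is a limit superior of bounded, $C/\delta$-regular functions. It is therefore $C/\delta$-regular, and Theorems 1 and 2 apply to it with no further assumption.

For the fundamental gap $\Delta^\infty=\limsup_{L\to\infty}\Delta_1$, our bound on $\kappa$ diverges. The rate (13) then requires bounded deformation potentials as a hypothesis. Convergence holds without it. For $\epsilon=0$, Eq. (7) makes $v$ a continuous function of $X$, so $\Delta^\infty$ is a measurable function of $X$. A standard result states that $\mathbb E|f(X)-f(X_*)|\to0$ as $S\to\infty$, for every integrable $f$ on a Euclidean space, where $X_*$ is the nearest of $S$ independent samples (Ref. [18], Lemma 5.4). Thus, with exact labels of finite mean absolute value, the Euclidean nearest-neighbor rule learns the fundamental gap of the infinite crystal with vanishing mean absolute error. The input densities can come from PBE on any fixed mesh.

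Lastly, we remove the cutoff and admit bare Coulomb potentials. Fix a lattice with periodic cell $\Omega$. For $w$ of zero mean, define $\|w\|_{-1}=\|\nabla(-\nabla^2)^{-1}w\|_2$.

**Theorem 3.** *Let $v,v'$ be real potentials of zero mean with $L^2(\Omega)$ norm at most $M$. Let $\rho,\rho'$ be their ground-state densities in one of two settings.*

*(a) There are $N$ electrons with Coulomb repulsion on the torus $\Omega$. Degenerate ground states and their mixtures are allowed.*

*(b) Noninteracting electrons fill the $N_0$ lowest spin orbitals at each Bloch vector of any mesh, or of the whole Brillouin zone.*

*If $\rho\ge\rho_0>0$, then*

$$\|v-v'\|_{-1}\le C\|\nabla(\rho-\rho')\|_2,\qquad|\Delta-\Delta'|\le C\|\nabla(\rho-\rho')\|_2. \tag{14}$$

*Here $\Delta$ is either gap of Eq. (2) in case (a), and the direct or indirect band gap in case (b). The constant depends only on $\Omega$, $M$, $\rho_0$ and the number of electrons in $\Omega$.*

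*(c) Suppose that in (b) the potentials are self-consistent KS potentials, arising from zero-mean external potentials of $L^2$ norm at most $M$. Suppose both densities obey $1/B\le\rho\le B$ and $|\nabla\rho|\le B$. Then Eq. (14) also holds for the external potentials and for their exact many-body gaps in any fixed supercell. The constant then depends also on $e$, $B$ and the supercell.*

The proof is given in Appendix B. The norms are those of the one-dimensional theorem of Ref. [9], but the two densities need not be close.

The derivative in the first bound cannot be weakened. Take one electron on the unit cube, with $\sqrt\rho\propto1+k^{-2}\cos kx_1$ and $k\in2\pi\mathbb N$. This is the ground state of the uniformly bounded potential $\nabla^2\sqrt\rho/(2\sqrt\rho)$. After subtracting its mean, this potential has $\|v\|_{-1}\ge1/(Ck)$, whereas $\|\rho-1\|_{H^s}\le Ck^{s-2}$. Comparing with $v'=0$ and $\rho'=1$ rules out a Lipschitz bound in $H^s$ for any $s<1$.

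## Conclusion

We have shown that many-body gaps can be learned from inexpensive densities with a proven error bound. The basis is a quantitative HK theorem for three-dimensional Coulomb systems. It uses finitely many descriptors, applies to semilocal as well as exact densities, tolerates incomplete convergence, and is uniform in the size of the crystal. A second theorem covers bare nuclei.

The improvement over earlier learning schemes is in what is guaranteed. We have not trained the network or evaluated the constants, and we do not claim lower test errors than Refs. [5,6]. The model has clamped nuclei and local potentials, so it omits the nonlocal projectors of the calculations in Ref. [5]. For the fundamental gap of the infinite crystal, we prove convergence in general, but a rate only for bounded deformation potentials.

## Appendix A: Energy cost of deformations

We use Cartesian coordinates $x=Ay$. The supercell has volume $V$, lattice vectors $\ell$ and reciprocal vectors $k$. The particle number may be any $N\le2N_0L^3$, so $N/V\le C$. The interaction is

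$$W=\sum_{i<j}G_L(x_i-x_j),\qquad G_L(x)=\frac1V\sum_{k\ne0}\frac{4\pi}{k^2}e^{ik\cdot x}.$$

Write $\mu_k[f]=\sum_if(x_i)e^{-ik\cdot x_i}$ and $\mu_k=\mu_k[1]$. We use repeatedly that $V^{-1}\sum_{k\neq0}\min(k^{-2},k^{-4})\le C$ for all $L\ge1$.

**Coulomb energy.** Let $Y(z)=e^{-|z|/2}/|z|$ and $P=\sum_{i<j}\sum_\ell Y(x_i-x_j+\ell)$. The Fourier transform of $Y$ is $4\pi/(k^2+1/4)$, so

$$W-P=\frac{\pi}{2V}\sum_{k\ne0}\frac{|\mu_k|^2-N}{k^2(k^2+1/4)}-\frac{8\pi N(N-1)}V\ge-CN. \tag{A1}$$

We also use the Ewald decomposition $W=W_s+W_l+W_0$. With $\sigma(z)=\mathrm{erfc}(|z|/2)/|z|$, its terms are

$$W_s=\sum_{i<j}\sum_\ell\sigma(x_i-x_j+\ell),\qquad W_l=\frac{2\pi}V\sum_{k\ne0}\frac{e^{-k^2}}{k^2}|\mu_k|^2,$$

$$W_0=-\frac{2\pi N}V\Big(N-1+\sum_{k\ne0}\frac{e^{-k^2}}{k^2}\Big).$$

Here $W_s,W_l\ge0$ and $|W_0|\le CN$. We can therefore fix $C_0$ such that

$$W+C_0N\ge\max(N+P,\;W_l). \tag{A2}$$

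Poisson summation gives

$$\frac1V\sum_ke^{-k^2}|\mu_k[f]|^2=\frac1{(4\pi)^{3/2}}\sum_{i,j,\ell}f(x_i)f(x_j)\,e^{-|x_i-x_j+\ell|^2/4}\le C\|f\|_\infty^2(N+P) \tag{A3}$$

for real $f$. Since $e^{-|z|^2/16}\le CY(z)$, the bound persists if the points in the exponentials are moved so that no separation shrinks by more than half. In that case $P$ is still evaluated at the original points.

**Energy bounds.** A determinant of the lowest plane waves has $\langle T\rangle\le CN$. It also has $\langle W\rangle\le0$, because its direct term vanishes and its exchange term is nonpositive. Comparison with this state and Eq. (A2) give $\langle T\rangle+\langle P\rangle\le CN$ for an $\epsilon$-ground state of the exact theory. In the KS theory, the same trial state gives $\langle T\rangle\le CN$, since the other terms are bounded by the assumption on the density.

**Proof of part (i).** In Cartesian coordinates the displacement is $\phi(x)=x+t\xi(x)$, with $\xi$ periodic and $\|\xi\|_{C^2}\le C$. Choose $t_0$ such that $t_0\|\nabla\xi\|_\infty\le1/2$. Then $\phi$ is a diffeomorphism, and each separation $x_i-x_j+\ell$ changes by at most half its length. With $J=\det\nabla\phi$, a wave function transforms as

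$$\Psi_t(\phi(x_1),\dots,\phi(x_N))=\Psi(x_1,\dots,x_N)\prod_iJ(x_i)^{-1/2}.$$

This map is unitary and preserves antisymmetry. It is applied to each component of a mixed state, or to each KS orbital. We bound the second $t$-derivative of each term of the energy.

*Kinetic term.* After a change of variables, it equals

$$\frac12\sum_i\int\Big|(\nabla\phi(x_i))^{-T}\Big(\nabla_i\Psi-\tfrac12\Psi\,\nabla\ln J(x_i)\Big)\Big|^2 .$$

The coefficients and their first two $t$-derivatives are bounded. The second derivative is thus at most $C(\langle T\rangle+N)$.

*External term.* Per cell it equals $\int v(y+tu)\,n$, whose second derivative is at most $CN_0\|v\|_{C^2}$.

*Short-range repulsion.* A separation $z$ moves linearly in $t$, with speed at most $C|z|$. Since $|z|^2|\nabla^2\sigma(z)|\le Ce^{-|z|}/|z|$ for the Hessian of $\sigma$, and $|z(t)|\ge|z|/2$, we get $|\partial_t^2W_s|\le CP$.

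*Long-range repulsion.* Evaluate the phases in $\mu_k[f]$ at the displaced points, and the weights $f$ at the original ones. Then

$$\partial_t\mu_k=-i\sum_ak_a\,\mu_k[\xi_a],\qquad\partial_t^2\mu_k=-\sum_{a,b}k_ak_b\,\mu_k[\xi_a\xi_b],$$

so that

$$\big|\partial_t^2|\mu_k|^2\big|\le k^2\Big(2\sum_a|\mu_k[\xi_a]|^2+|\mu_k|^2+\sum_{a,b}|\mu_k[\xi_a\xi_b]|^2\Big).$$

The factor $k^2$ cancels the Coulomb singularity in $W_l$, and Eq. (A3) applies. As $W_0$ is constant, we conclude that for every configuration of distinct points

$$|\partial_t^2W|\le C(N+P). \tag{A4}$$

Taking expectations, using the energy bounds and dividing by $L^3$ proves (i) for the exact theory.

*KS terms.* The Hartree energy per cell is $\frac12\iint\rho(x)\rho(x')\,G_1(\phi(x)-\phi(x'))$. Equation (A4) with $L=1$ and $N=2$ bounds the second derivative of the kernel by an integrable function, and $\rho$ is bounded. The exchange-correlation energy is

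$$\int e\big(\rho/J,\;(\nabla\phi)^{-T}\nabla(\rho/J)\big)\,J .$$

The arguments of $e$ stay in a compact set on which $e$ is $C^2$, and their first two $t$-derivatives are bounded. This proves (i) for the KS theory.

**Proof of part (ii).** Interpolate linearly from $A$ to $A'$ at fixed fractional coordinates, and put $\eta=|A-A'|$. Separations, reciprocal vectors and $V$ change at relative rates at most $C\eta$, while $\mu_k$ is constant. We use a dot for the derivative along this path.

From $|z||\nabla\sigma(z)|\le CY(z)$ we get $|\dot W_s|\le C\eta P$. The weight $e^{-k^2}/(Vk^2)$ changes at relative rate at most $C\eta(1+k^2)$. Hence $|\dot W_0|\le C\eta N$ and, by Eq. (A3), $|\dot W_l|\le C\eta(W_l+N+P)$. Equation (A2) now gives

$$|\dot W|\le C\eta\,(W+C_0N).$$

The kinetic form also changes at relative rate at most $C\eta$. Integrating along the path, the positive forms $\tilde H_A=T+W+C_0N$ satisfy

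$$e^{-C\eta}\tilde H_A\le\tilde H_{A'}\le e^{C\eta}\tilde H_A. \tag{A5}$$

By part (i), $\mathcal E(\Gamma_t)\le\mathcal E(\Gamma)+\epsilon+Ct^2\le C$. So Eq. (A5) proves (ii) for the exact theory.

In the KS theory, $n_t$ obeys the density bounds with a larger $B$, and the kinetic energy per cell of $\Gamma_t$ is therefore bounded. The kinetic energy and each Fourier term of the Hartree energy change at relative rate at most $C\eta$. The exchange-correlation integrand is Lipschitz in $A$. This proves (ii).

**Proof of part (iii).** In the KS theory, $n\ge1/B$ gives $\int n|\nabla w|^2\ge4\pi^2\|w\|^2/B$.

In the exact theory, the Hoffmann-Ostenhof inequality [19] bounds $\frac12\int|\nabla\sqrt\rho|^2$ by $\langle T\rangle$. This functional is convex, so averaging over cells gives $\int|\nabla\sqrt n|^2\le C$. By Rellich's theorem, the densities obeying this bound and $\int n=N_0$ form a compact subset of $L^1$, which does not depend on $L$.

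The function $\int n|\nabla w|^2$ is continuous on the product of this set with the finite-dimensional sphere $\|w\|=1$. It is strictly positive there, because the gradient of a nonconstant trigonometric polynomial vanishes only on a null set. Its minimum is therefore positive. ∎

**Regularity of the gaps.** Two low-lying plane-wave determinants, Eq. (A2) and the min-max principle give $|E_0|,|E_1|\le CN$. Equation (A5) remains valid when the nonnegative term $\sum_i[v(y_i)+\|v\|_\infty]$ is added to both forms. By min-max, changing $A$ thus shifts $E_0$ and $E_1$ by at most $CN|A-A'|$. Changing $v$ shifts them by at most $N\|v-v'\|_\infty\le N\sqrt K\,\|v-v'\|$. Inserting these bounds in Eq. (2) gives $\kappa=CN$ for $\Delta_{\rm neu}$ and $\kappa=CN/q$ for $\Delta_q$.

## Appendix B: Proof of Theorem 3

Constants may now depend on the quantities listed in Theorem 3. We use the three-dimensional embeddings $H^2\subset L^\infty$ and $H^1\subset L^4$, applied in one electron coordinate at a time. They also show that $H^2(\Omega)$ is an algebra.

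**Regularity.** The potentials and the Coulomb kernel are bounded in $L^2(\Omega)$. They are therefore infinitesimally bounded relative to the Laplacian, uniformly in $v$. Hence $\|\Phi\|_{H^2}\le C(\|H(v)\Phi\|+\|\Phi\|)$, and each fixed eigenvalue is bounded by min-max. The product rule then shows that any normalized $\Phi$ in the span of a fixed number of lowest eigenfunctions obeys

$$\|\Phi\|_{H^2}+\|\rho_\Phi\|_{H^2}\le C. \tag{B1}$$

**Force inequality.** Consider case (a), with pure ground states $\Psi,\Psi'$, and put $w=v'-v$. For a real vector field $u\in H^2(\Omega)$, define the generator of displacements

$$R=\sum_i\Big[u(x_i)\cdot\nabla_i+\tfrac12(\nabla\cdot u)(x_i)\Big].$$

The function $R\Psi$ is antisymmetric. Its first derivatives are sums of terms with two, one or no derivatives on $\Psi$, and correspondingly none, one or two on $u$. We estimate these in $L^2\times L^\infty$, $L^4\times L^4$ and $L^\infty\times L^2$, respectively. With Eq. (B1), this gives

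$$\|R\Psi\|_{H^1}\le C\|u\|_{H^2}. \tag{B2}$$

Let $H_+=H(v')-E_0(v')\ge0$. Then

$$H_+\Psi=\Big[\sum_jw(x_j)+E_0(v)-E_0(v')\Big]\Psi,\qquad 2\,\mathrm{Re}\,(\bar\Psi R\Psi)=\sum_i\nabla_i\cdot\big(u(x_i)|\Psi|^2\big).$$

On integration, the constant and the terms with $i\ne j$ vanish, leaving

$$2\,\mathrm{Re}\,\langle R\Psi,H_+\Psi\rangle=\int w\,\nabla\cdot(\rho u).$$

The variational principle gives $E_0(v)\le E_0(v')-\int w\rho'$, and hence $\langle\Psi,H_+\Psi\rangle\le\int w(\rho-\rho')$. Equation (B2) gives $\langle R\Psi,H_+R\Psi\rangle\le C\|u\|_{H^2}^2$. The Cauchy-Schwarz inequality for the nonnegative form $H_+$ now yields

$$\Big(\int w\,\nabla\cdot(\rho u)\Big)^2\le C\|u\|_{H^2}^2\int w(\rho-\rho'). \tag{B3}$$

By Jensen's inequality, Eq. (B3) extends to mixtures of ground states.

In case (b), the occupied orbitals at Bloch vector $k$ form a ground state of $\sum_{i=1}^{N_0}[\frac12(-i\nabla_i+k)^2+v(x_i)]$ on $\Omega$. All the steps above hold for this operator, uniformly over the Brillouin zone. Averaging over $k$ gives Eq. (B3) again, together with $\|\rho\|_{H^2}\le C$.

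**Potentials.** Put $f=(-\nabla^2)^{-1}w$ and $u=-\rho^{-1}\nabla(-\nabla^2)^{-1}f$. Then $\nabla\cdot(\rho u)=f$ and $\int wf=\|w\|_{-1}^2$. The bounds $\rho\ge\rho_0$ and $\|\rho\|_{H^2}\le C$ imply $\|\rho^{-1}\|_{H^2}\le C$. Therefore $\|u\|_{H^2}\le C\|\nabla f\|_2=C\|w\|_{-1}$. Equation (B3) becomes

$$\|w\|_{-1}^2\le C\int w(\rho-\rho')\le C\|w\|_{-1}\|\nabla(\rho-\rho')\|_2,$$

which is the first bound in Eq. (14).

**Gaps.** Use the lowest $j+1$ eigenfunctions of $H(v)$ as a trial space for $H(v')$. For normalized $\Phi$ in this space, Eq. (B1) gives $|\int w\rho_\Phi|\le\|w\|_{-1}\|\nabla\rho_\Phi\|_2\le C\|w\|_{-1}$. By min-max, and by exchanging $v$ and $v'$,

$$|E_j(v)-E_j(v')|\le C\|w\|_{-1}. \tag{B4}$$

This applies to every energy in Eq. (2). It also applies, uniformly in $k$, to the lowest $N_0+1$ band energies, and hence to the direct and indirect band gaps. The second bound in Eq. (14) follows.

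**Self-consistent densities.** In case (c), up to an additive constant,

$$v_{\rm ext}=v-G_1*\rho-\partial_\rho e+\nabla\cdot\partial_{\nabla\rho}e .$$

The first derivatives of $e$ are Lipschitz on the compact convex set allowed by the density bounds. The last three terms therefore differ between the two systems by at most $C\|\rho-\rho'\|_{H^1}$ in the norm $\|\cdot\|_{-1}$. By Poincaré's inequality, this is at most $C\|\nabla(\rho-\rho')\|_2$. Case (b) bounds the difference of the first term. This proves the claim for the external potentials, and Eq. (B4), applied on the supercell, proves it for their exact gaps. ∎
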